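\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\EGP}{\mathcal{E}_{\rm GP}}
\newcommand{\eGP}{e_{\rm GP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PL}{P_\Lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Tr}{Tr}

\title[The Gross--Pitaevskii limit from nearest neighbors]{Ground states of dilute Bose gases: The Gross--Pitaevskii limit from nearest-neighbor distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

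\begin{document}

\begin{abstract}
We give a short proof that the Gross--Pitaevskii functional describes the ground state energy and the approximate ground states of $N$ trapped bosons whose scattering length is of order $1/N$. Magnetic fields, rotation and hard cores are allowed. We show that, for any sequence of states, the energy per particle is asymptotically at least the average of the Gross--Pitaevskii functional over the de Finetti measure. The main step is an elementary lower bound on the probability that a particle has a close neighbor. The proof uses no effective Hamiltonian and no ground state equation, and the vector potential need only be locally square integrable.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Gross--Pitaevskii theory replaces the Schr\"odinger problem for a cold, dilute Bose gas by a non-linear problem for a single wave function. Deriving it is delicate because pairs of particles stay correlated at short distances, and these correlations determine the coupling constant. Rotation adds a second difficulty: the limit problem may have many minimizers, so there is no distinguished condensate around which to expand. The purpose of this paper is to show that both difficulties can be handled by a direct lower semicontinuity argument.

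We consider the Hamiltonian
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N h_j+\sum_{1\le j<k\le N}w_N(x_j-x_k)
\end{equation}
on $\gH^N=\bigotimes_{\rm sym}^N L^2(\R^3)$, where
$$
h=(-i\nabla+A(x))^2+V(x),\qquad w_N(x)=N^2w(Nx).
$$
Our assumptions are
\begin{equation}\label{eq:ass-AV}
A\in L^2_{\rm loc}(\R^3,\R^3),\qquad 0\le V\in L^1_{\rm loc}(\R^3),\qquad \lim_{|x|\to\infty}V(x)=+\infty,
\end{equation}
and, for some $R_0>0$,
\begin{equation}\label{eq:ass-w}
w:\R^3\to[0,+\infty]\ \text{ is measurable, radial, and zero for } |x|>R_0.
\end{equation}
Both $h$ and $H_N$ are understood as quadratic forms, equal to $+\infty$ outside their natural domains. We use the convention $\infty\cdot0=0$, so that hard cores are included.

The scattering length $a\in[0,R_0]$ of $w$ is given by
\begin{equation}\label{eq:scat}
4\pi a=\inf\left\{\int_{\R^3}|\nabla f|^2+\frac12w|f|^2\ :\ f\in H^1_{\rm loc}(\R^3),\ \lim_{|x|\to\infty}f(x)=1\right\}.
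\end{equation}
Equivalently, the zero-energy scattering solution equals $1-a/|x|$ for $|x|>R_0$; see \cite[Appendix~C]{LSSY}. The Gross--Pitaevskii functional and its ground state energy are
$$
\EGP(u)=\langle u,hu\rangle+4\pi a\int_{\R^3}|u|^4,\qquad \eGP=\inf_{\|u\|_2=1}\EGP(u).
$$
Minimizers are always taken on the unit sphere $S$ of $L^2(\R^3)$. For a normalized $\Psi\in\gH^N$, the reduced density matrices are $\gamma^{(k)}_\Psi=\Tr_{k+1\to N}|\Psi\rangle\langle\Psi|$.

\begin{theorem}[\textbf{Gross--Pitaevskii limit}]\label{thm:main}\mbox{}\\
Assume \eqref{eq:ass-AV} and \eqref{eq:ass-w}. Then
\begin{equation}\label{eq:cv-energy}
\boxed{\lim_{N\to\infty}\ \inf_{\|\Psi\|_{\gH^N}=1}\frac{\langle\Psi,H_N\Psi\rangle}{N}=\eGP.}
\end{equation}
Let $\Psi_N\in\gH^N$ be normalized with $N^{-1}\langle\Psi_N,H_N\Psi_N\rangle\to\eGP$. Then there is a Borel probability measure $\mu$, supported on the set of minimizers of $\EGP$, such that along a subsequence
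\begin{equation}\label{eq:cv-state}
\boxed{\lim_{N\to\infty}\Tr\left|\gamma^{(k)}_{\Psi_N}-\int_S|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)\right|=0\quad\text{for all }k\in\mathbb N.}
\end{equation}
If the minimizer $u_0$ is unique up to a phase, then along the whole sequence
\begin{equation}\label{eq:BEC}
\boxed{\lim_{N\to\infty}\Tr\left|\gamma^{(k)}_{\Psi_N}-|u_0^{\otimes k}\rangle\langle u_0^{\otimes k}|\right|=0\quad\text{for all }k\in\mathbb N.}
\end{equation}
\end{theorem}

This is the theorem of Nam, Rougerie and Seiringer \cite[Theorem~1.1]{NRS}, who assume in addition that $A$ is in $L^3_{\rm loc}$ and grows at most exponentially. For $A=0$, the energy asymptotics is due to Lieb, Seiringer and Yngvason \cite{LSY00}, and condensation to Lieb and Seiringer \cite{LS02}. With rotation, the upper bound was obtained in \cite{Sei03}, and the lower bound and the case $k=1$ of \eqref{eq:cv-state} in \cite{LS06}. Nam, Ricaud and Triay \cite{NRT} later found a further simplification, based on repeated use of Dyson's lemma. Short proofs of condensation are also known for the homogeneous gas without magnetic field \cite{BBCO,Fou,Hai}, but they do not cover Theorem~\ref{thm:main}. We refer to \cite{Rou} for a review.

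The proofs in \cite{LS06,NRS,NRT} have a common plan. The high-momentum part of the kinetic energy is spent, as in \cite{LSS}, to replace $w_N$ by a softer potential that acts only on isolated pairs. The isolation constraint is then removed, and a mean-field approximation is justified for the resulting Hamiltonian. This requires information specific to ground states, which comes from path integrals in \cite{LS06} and from a second moment estimate in \cite{NRS}. These two papers also need a binding inequality, and they reach the states by perturbing the Hamiltonian.

We replace all of these steps by the following statement, in which the states are only assumed to have bounded energy per particle.

\begin{theorem}[\textbf{Lower semicontinuity of the energy}]\label{thm:lsc}\mbox{}\\
Assume \eqref{eq:ass-AV} and \eqref{eq:ass-w}. For $N$ in an infinite subset of $\mathbb N$, let $\Psi_N\in\gH^N$ be normalized and satisfy
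\begin{equation}\label{eq:K}
\langle\Psi_N,H_N\Psi_N\rangle\le KN
\end{equation}
with $K$ independent of $N$. If \eqref{eq:cv-state} holds for a Borel probability measure $\mu$ on $S$, then
\begin{equation}\label{eq:lsc}
\liminf_{N\to\infty}\frac{\langle\Psi_N,H_N\Psi_N\rangle}{N}\ge\int_S\EGP(u)\,d\mu(u).
\end{equation}
\end{theorem}

Apart from textbook facts on Sobolev spaces, including the diamagnetic inequality, the only result that we use without proof is the quantum de Finetti theorem. It is used in \cite{NRS} as well, and it does not involve the Hamiltonian. We include proofs of Dyson's lemma and of the energy upper bound.

Several of our ingredients are borrowed. Separating the kinetic energy near the other particles from the rest is the idea of \cite{LS02}. It was combined with the diamagnetic inequality in \cite{LSY02}; see also \cite{Sei03}. We use Dyson's lemma in its original nearest-neighbor form \cite{Dys,LY}. Passing to the limit in the energy by means of a de Finetti measure follows \cite{LNR,NRS}. The point of view, one particle moving among many small frozen obstacles, is that of homogenization in perforated domains \cite{CM,GHV}. What appears to be new is the nearest-neighbor estimate of Proposition~\ref{pro:nn}, and the observation that with it these older tools suffice.

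\section{Overall strategy}\label{sec:strategy}

Here we set up the proof and carry out its standard steps. Throughout, $C$ is a universal constant, $B(x,s)$ is an open ball, $B_s=B(0,s)$, and $|\Omega|$ is the Lebesgue measure of $\Omega$. We write
$$
Du=\big((-i\nabla+A)u,\ \sqrt V u\big),\qquad Q=\{u\in L^2(\R^3): Du\in L^2(\R^3,\mathbb C^4)\},
$$
so that $Q$ is the form domain of $h$ and $\langle u,hu\rangle=\|Du\|_2^2$. For $u\in Q$, the diamagnetic inequality \cite[Theorem~7.21]{LL} and Sobolev's inequality state that $|u|\in H^1(\R^3)$ and
\begin{equation}\label{eq:dia}
\big|\nabla|u|\big|\le|Du|\ \text{ a.e.},\qquad \|u\|_6\le C\|Du\|_2.
\end{equation}

\medskip
\noindent\textbf{Step 1 (Compactness).} The measure $\mu$ comes from the theorem of St\o rmer \cite{Sto} and Hudson and Moody \cite{HM}, in the version of \cite[Corollary~2.4]{LNR}.

\begin{theorem}[\textbf{Quantum de Finetti}]\label{thm:deF}\mbox{}\\
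Let $\Psi_N\in\gH^N$ be a sequence of normalized vectors such that $\gamma^{(1)}_{\Psi_N}$ converges in trace norm as $N\to\infty$. Then \eqref{eq:cv-state} holds along a subsequence, for some Borel probability measure $\mu$ on $S$.
\end{theorem}

To apply it, we recall why $h$ has compact resolvent. A bounded subset of $Q$ is bounded in $W^{1,1}_{\rm loc}$ because $A\in L^2_{\rm loc}$, and in $L^6$ by \eqref{eq:dia}. By Rellich's theorem and interpolation it is precompact in $L^2_{\rm loc}$, and hence in $L^2$ because $V\to\infty$. Thus $\PL=\1(h\le\Lambda)$ has finite rank for every $\Lambda>0$.

Under \eqref{eq:K}, the operator $\gamma=\gamma^{(1)}_{\Psi_N}$ satisfies $\Tr(h\gamma)\le K$, so that
$$
\Tr|\gamma-\PL\gamma\PL|\le2\big(\Tr(1-\PL)\gamma\big)^{1/2}\le2\sqrt{K/\Lambda}.
$$
The $\gamma^{(1)}_{\Psi_N}$ are therefore precompact in trace norm. Consequently, \emph{every sequence obeying \eqref{eq:K} has a subsequence to which Theorem~\ref{thm:lsc} applies}. From here to the end of Section~\ref{sec:lower}, $\Psi_N$, $K$ and $\mu$ are as in that theorem.

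\medskip
\noindent\textbf{Step 2 (Splitting the energy).} Fix $\delta>0$ and define $R=R(N,\delta)$ by
\begin{equation}\label{eq:R}
N|B_R|=\delta.
\end{equation}
We will let $\delta\to0$ after $N\to\infty$, so $R$ is a small fixed fraction of the interparticle distance $N^{-1/3}$. Let
$$
t_j=\min_{k\ne j}|x_j-x_k|
$$
be the distance from particle $j$ to its nearest neighbor. For $X=(x_2,\dots,x_N)$ put
$$
\psi_X=\Psi_N(\cdot,X),\qquad \Omega_X=\bigcup_{j=2}^N B(x_j,R).
$$
Then $\psi_X\in Q$ for almost every $X$. Moreover $|\Omega_X|\le\delta$, and $t_1<R$ if and only if $x_1\in\Omega_X$. By symmetry,
\begin{equation}\label{eq:split}
\frac{\langle\Psi_N,H_N\Psi_N\rangle}{N}=T_N+I_N,
\end{equation}
where
\begin{align*}
T_N&=\int dX\int_{\R^3\setminus\Omega_X}|D\psi_X|^2,\\
I_N&=\int dX\bigg(\int_{\Omega_X}|D\psi_X|^2+\frac12\sum_{j=2}^N\int_{\R^3}w_N(x-x_j)|\psi_X(x)|^2\,dx\bigg).
\end{align*}
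The term $T_N$ will produce the quadratic part of $\EGP$, and $I_N$ the quartic part.

\medskip
\noindent\textbf{Step 3 (Dyson's lemma).} We denote by $\bP$ and $\bE$ probability and expectation for the measure $|\Psi_N|^2dx_1\cdots dx_N$. The following is the lemma of Dyson \cite{Dys} and Lieb and Yngvason \cite{LY}, with a step function as the soft potential.

\begin{lemma}[\textbf{Dyson's lemma}]\label{lem:Dyson}\mbox{}\\
We have
\begin{equation}\label{eq:Dyson}
I_N\ge\frac{4\pi a}{\delta}\,\bP\big(R_0/N<t_1<R\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $X$ such that $\psi_X\in Q$ and $x_2,\dots,x_N$ are distinct. Up to a null set, $\Omega_X$ is the disjoint union of the convex cells
$$
\big\{x\in B(x_j,R):\ |x-x_j|<|x-x_k|\ \text{for all } k\ge2,\ k\ne j\big\},\qquad j\ge2.
$$
In polar coordinates around $x_j$, the $j$-th cell is $\{x_j+\tau\omega:\ \omega\in\mathbb S^2,\ 0\le\tau<\ell(\omega)\}$ with $\ell(\omega)\le R$. For almost every $\omega$, the function $\phi(\tau)=|\psi_X|(x_j+\tau\omega)$ is locally absolutely continuous on $(0,\infty)$ with $\int(\phi^2+|\phi'|^2)\tau^2d\tau<\infty$, and so defines a radial function in $H^1(\R^3)$.

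Let $R_0/N<s<\ell(\omega)$. If $\phi(s)\ne0$, we insert $f(x)=\phi(\min\{|x|/N,s\})/\phi(s)$ in \eqref{eq:scat}. Since $w$ vanishes for $|x|\ge Ns$, rescaling gives
$$
\int_0^{\ell(\omega)}\Big(|\phi'(\tau)|^2+\frac12w_N(\tau\omega)\phi(\tau)^2\Big)\tau^2d\tau\ge\frac aN\,\phi(s)^2.
$$
This also holds if $\phi(s)=0$. We integrate over $s\in(R_0/N,\ell(\omega))$ against $3R^{-3}s^2ds$, a measure of mass at most one, and then over $\omega$. Summing over the cells and using \eqref{eq:dia} and $w\ge0$, we find that the bracket in the definition of $I_N$ is at least
$$
\frac{3a}{NR^3}\int_{\R^3}\1(R_0/N<t_1<R)\,|\psi_X(x_1)|^2dx_1.
$$
Since $3/(NR^3)=4\pi/\delta$, integration over $X$ gives \eqref{eq:Dyson}.
\end{proof}

\noindent\textbf{Step 4 (Nearest-neighbor estimate).} At this point we leave the earlier proofs, and estimate the probability in \eqref{eq:Dyson} directly. For independent particles with density $|u|^2$, it would be about $\delta\int|u|^4$. In Section~\ref{sec:nn} we show that, after averaging over $\mu$, correlations cannot make it smaller. The reason is that displacing particle $1$ by a distance $r$ changes any probability by at most $2\sqrt K r$. We may choose $r$ much smaller than $\delta$ but independent of $N$, and on that scale the distribution of the particles is determined by \eqref{eq:cv-state}.

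\medskip
\noindent\textbf{Step 5 (Conclusion).} A set of small volume is almost invisible to finitely many eigenfunctions of $h$. In Section~\ref{sec:lower} we deduce that $T_N$ retains the whole one-body energy of the limit, which completes the proof of Theorem~\ref{thm:lsc}. A trial state gives the matching upper bound, and \eqref{eq:lsc} then forces $\mu$ to live on minimizers.

\section{Nearest-neighbor estimate}\label{sec:nn}

The main estimate of the paper is the following.

\begin{proposition}[\textbf{Probability of a close neighbor}]\label{pro:nn}\mbox{}\\
For all $\delta>0$ and $M>0$, with $R$ given by \eqref{eq:R},
\begin{equation}\label{eq:nn}
\liminf_{N\to\infty}\frac{\bP(t_1<R)}{\delta}\ge\int_S\int_{\R^3}|u|^2\min\{|u|^2,M\}\,dx\,d\mu(u)-CKM\delta^{2/3}.
\end{equation}
\end{proposition}

We prove it in Section~\ref{sec:proof-nn}, after two lemmas. The first uses only the energy bound \eqref{eq:K}, and the second only the convergence \eqref{eq:cv-state}.

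\subsection{The distribution of the particles}

\begin{lemma}[\textbf{Consequences of bounded kinetic energy}]\label{lem:kin}\mbox{}\\
For all $s>0$ and $y\in\R^3$,
\begin{align}
\bP(t_1\le s)&\le CK(Ns^3)^{2/3},\label{eq:close}\\
\bP(x_1+y\in\Omega_X)&\le\bP(t_1<R)+2\sqrt K\,|y|.\label{eq:shift}
\end{align}
\end{lemma}

\begin{proof}
For fixed $X$, the set $\{x_1:t_1\le s\}$ has volume at most $N|B_s|$. By H\"older's inequality and \eqref{eq:dia}, the integral of $|\psi_X|^2$ over this set is at most $C(Ns^3)^{2/3}\|D\psi_X\|_2^2$. Since $\int\|D\psi_X\|_2^2\,dX\le K$, we get \eqref{eq:close}.

Let $G=|\Psi_N|$ and $G_y(x_1,X)=G(x_1-y,X)$. The two probabilities in \eqref{eq:shift} are the integrals of $G_y^2$ and $G^2$ over the same set $\{x_1\in\Omega_X\}$. Using \eqref{eq:dia} again, their difference is at most
\[
\|G_y^2-G^2\|_1\le2\|G_y-G\|_2\le2|y|\,\|\nabla_{x_1}G\|_2\le2\sqrt K\,|y|.\qedhere
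\]
\end{proof}

For $r>0$, let $\eta_r=|B_r|^{-1}\1_{B_r}$. The density of particles seen from $x_1$ on the scale $r$ is
$$
Z_r=\frac1N\sum_{j=2}^N\eta_r(x_1-x_j).
$$

\begin{lemma}[\textbf{Density on a fixed scale}]\label{lem:density}\mbox{}\\
For fixed $r>0$ and $M>0$,
$$
\lim_{N\to\infty}\bE\big[\min\{Z_r,M\}\big]=\int_S\int_{\R^3}|u|^2\min\{\eta_r*|u|^2,M\}\,dx\,d\mu(u).
$$
\end{lemma}

\begin{proof}
Fix $k\in\mathbb N$ and expand $Z_r^k$. The terms with a repeated index contribute $O(1/N)$, because $\eta_r$ is bounded. By symmetry and \eqref{eq:cv-state} for $k+1$ particles,
$$
\bE\big[Z_r^k\big]=\bE\bigg[\prod_{j=2}^{k+1}\eta_r(x_1-x_j)\bigg]+O(1/N)\longrightarrow\int_S\int_{\R^3}|u|^2(\eta_r*|u|^2)^k\,dx\,d\mu(u).
$$
Both $Z_r$ and $\eta_r*|u|^2$ take values in $[0,|B_r|^{-1}]$. On this interval $z\mapsto\min\{z,M\}$ is a uniform limit of polynomials, and the claim follows.
\end{proof}

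\subsection{Proof of Proposition~\ref{pro:nn}}\label{sec:proof-nn}

Fix $r>0$ and consider the isolated particles near $x_1$, namely
$$
J=\{j\ge2:\ |x_j-x_1|<r,\ t_j>2R\}.
$$
The balls $B(x_j,R)$ with $j\in J$ are disjoint and contained in $\Omega_X\cap B(x_1,r+R)$. Averaging \eqref{eq:shift} over $y\in B_{r+R}$ therefore gives
\begin{equation}\label{eq:average}
\bP(t_1<R)+2\sqrt K(r+R)\ge\frac{\bE\big[\,|\Omega_X\cap B(x_1,r+R)|\,\big]}{|B_{r+R}|}\ge\frac{|B_R|}{|B_{r+R}|}\,\bE[\#J].
\end{equation}
Exchanging the labels $1$ and $j$ moves the isolation condition to the first particle:
$$
\bE[\#J]=\sum_{j=2}^N\bP\big(|x_j-x_1|<r,\ t_1>2R\big)=N|B_r|\,\bE\big[\1(t_1>2R)Z_r\big].
$$
We now use the pointwise inequality
\begin{equation}\label{eq:truncate}
\1(t_1>2R)Z_r\ge\min\{Z_r,M\}-M\1(t_1\le2R).
\end{equation}
By \eqref{eq:close} we have $\bP(t_1\le2R)\le CK\delta^{2/3}$. Since $N|B_R|=\delta$, \eqref{eq:average} becomes
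$$
\frac{\bP(t_1<R)}{\delta}\ge\Big(\frac r{r+R}\Big)^3\Big(\bE\big[\min\{Z_r,M\}\big]-CKM\delta^{2/3}\Big)-\frac{2\sqrt K(r+R)}{\delta}.
$$
Let $N\to\infty$. Then $R\to0$, and Lemma~\ref{lem:density} shows that the left side of \eqref{eq:nn} is at least
$$
\int_S\int_{\R^3}|u|^2\min\{\eta_r*|u|^2,M\}\,dx\,d\mu(u)-CKM\delta^{2/3}-\frac{2\sqrt K\,r}{\delta}.
$$
Finally let $r\to0$. For each $u\in S$ we have $\eta_r*|u|^2\to|u|^2$ almost everywhere, and the integrand is bounded by $M|u|^2$. Dominated convergence, first in $x$ and then in $u$, yields \eqref{eq:nn}.\qed

\begin{remark}[Why no three-body estimate is needed]\mbox{}\\
In \cite{LS06,NRS}, the configurations with a third particle near a pair must be shown to be negligible when weighted by a soft potential whose height diverges with $N$. In \eqref{eq:truncate} the weight of the non-isolated configurations is the constant $M$. It is then enough that they have small probability, which follows from Sobolev's inequality.
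\end{remark}

\section{Energy bounds and convergence of states}

\subsection{Lower semicontinuity}\label{sec:lower}

It remains to bound $T_N$. Let $e_1,\dots,e_n$ be an orthonormal basis of the range of $\PL$, and set
$$
\eps_\Lambda(\delta)=\sup_{|\Omega|\le\delta}\bigg(\int_\Omega\sum_{i=1}^n|De_i|^2\bigg)^{1/2}.
$$
The integrand is in $L^1(\R^3)$, so $\eps_\Lambda(\delta)\to0$ when $\delta\to0$ with $\Lambda$ fixed.

\begin{lemma}[\textbf{One-body energy away from the other particles}]\label{lem:outer}\mbox{}\\
For all $\delta>0$ and $\Lambda>0$,
$$
\liminf_{N\to\infty}T_N\ge\int_S\langle u,h\PL u\rangle\,d\mu(u)-2\sqrt K\,\eps_\Lambda(\delta).
$$
\end{lemma}

\begin{proof}
Let $\psi\in Q$, $\chi=\PL\psi$ and $|\Omega|\le\delta$. Then
$$
\langle D\chi,D\psi\rangle=\|D\chi\|_2^2=\langle\psi,h\PL\psi\rangle,\qquad \|\1_\Omega D\chi\|_2\le\eps_\Lambda(\delta)\|\psi\|_2,
$$
where the last bound is the Cauchy--Schwarz inequality for $D\chi=\sum_i\langle e_i,\psi\rangle De_i$. Integrating $|D\psi|^2\ge2\,{\rm Re}\,\overline{D\chi}\cdot D\psi-|D\chi|^2$ over $\R^3\setminus\Omega$ gives
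\begin{align*}
\int_{\R^3\setminus\Omega}|D\psi|^2&\ge2\,{\rm Re}\,\langle D\chi,D\psi\rangle-2\|\1_\Omega D\chi\|_2\|D\psi\|_2-\|D\chi\|_2^2\\
&\ge\langle\psi,h\PL\psi\rangle-2\eps_\Lambda(\delta)\|\psi\|_2\|D\psi\|_2.
\end{align*}
We take $\psi=\psi_X$ and $\Omega=\Omega_X$, and integrate over $X$. As $\int\|\psi_X\|_2\|D\psi_X\|_2\,dX\le\sqrt K$, we obtain
$$
T_N\ge\Tr\big(h\PL\gamma^{(1)}_{\Psi_N}\big)-2\sqrt K\,\eps_\Lambda(\delta).
$$
The operator $h\PL$ is bounded, so \eqref{eq:cv-state} with $k=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsc}]
By \eqref{eq:close}, $\bP(t_1\le R_0/N)=O(N^{-4/3})$. Hence, as $N\to\infty$, the probability in Lemma~\ref{lem:Dyson} may be replaced by $\bP(t_1<R)$. Inserting Proposition~\ref{pro:nn} and Lemma~\ref{lem:outer} in \eqref{eq:split}, we get
\begin{align*}
\liminf_{N\to\infty}\frac{\langle\Psi_N,H_N\Psi_N\rangle}{N}&\ge\int_S\Big(\langle u,h\PL u\rangle+4\pi a\int_{\R^3}|u|^2\min\{|u|^2,M\}\Big)d\mu(u)\\
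&\quad-2\sqrt K\,\eps_\Lambda(\delta)-CaKM\delta^{2/3}.
\end{align*}
Letting $\delta\to0$ removes both error terms. We then let $\Lambda,M\to\infty$ and obtain \eqref{eq:lsc} by monotone convergence.
\end{proof}

\subsection{Convergence of the ground state energy}

Let $E_N$ be the infimum of $\langle\Psi,H_N\Psi\rangle$ over normalized $\Psi\in\gH^N$. The upper bound on $E_N$ goes back to \cite{LSY00,Sei03}. We prove it under our assumptions with a variant of the usual Jastrow--Dyson trial states (see \cite{Dys} and \cite[Chapter~5]{Rou}). Since we need no rate, the correlations can be cut off at a distance of order $1/N$, and the trial state is then almost normalized.

\begin{lemma}[\textbf{Energy upper bound}]\label{lem:upper}\mbox{}\\
We have $\limsup_{N\to\infty}E_N/N\le\eGP$.
\end{lemma}

\begin{proof}
Fix $u\in Q\cap S$ and $\eps>0$. There is an even function $f\in H^1_{\rm loc}(\R^3)$, with $0\le f\le1$ and $f=1$ outside a ball, such that
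$$
g=|\nabla f|^2+\frac12wf^2\quad\text{satisfies}\quad\|g\|_1\le4\pi a+\eps.
$$
Indeed, take a near-minimizer in \eqref{eq:scat}. Passing to its even part $f_0$ does not increase the energy, by convexity. Passing to $f=\min\{1,(1+\theta)|f_0|\}$, with $\theta>0$ small, increases it at most by the factor $(1+\theta)^2$.

Put $f_N(x)=f(Nx)$, $g_N(x)=N^2g(Nx)$, and define the symmetric function
$$
\Psi=F\,u^{\otimes N},\qquad F=\min_{i<j}f_N(x_i-x_j).
$$
From $1-F^2\le\sum_{i<j}(1-f_N^2)(x_i-x_j)$ and Young's inequality,
$$
1\ge\|\Psi\|^2\ge1-N^2\|1-f_N^2\|_1\|u\|_4^4=1-O(1/N).
$$
Almost everywhere, the gradient of a minimum of finitely many functions is the gradient of one of them. Hence
$$
|\nabla_{x_1}F|^p\le\sum_{j=2}^N|\nabla f_N(x_1-x_j)|^p,\qquad p=1,2.
$$
We also have $F\le f_N(x_1-x_j)\le1$ for $j\ge2$. By the product rule,
$$
|D_{x_1}\Psi|\le\big(|Du(x_1)|+|u(x_1)|\,|\nabla_{x_1}F|\big)\prod_{j=2}^N|u(x_j)|.
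$$
Expanding the square, adding the interaction, and using the inequalities of H\"older and Young, we find
\begin{align*}
\frac{\langle\Psi,H_N\Psi\rangle}{N}&\le\|Du\|_2^2+2N\int|Du|\,|u|\,\big(|\nabla f_N|*|u|^2\big)+N\int|u|^2\big(g_N*|u|^2\big)\\
&\le\|Du\|_2^2+\frac2N\|\nabla f\|_1\|Du\|_2\|u\|_6^3+\|g\|_1\|u\|_4^4.
\end{align*}
Thus $\limsup_{N\to\infty} E_N/N\le\EGP(u)+\eps\|u\|_4^4$. Let $\eps\to0$ and minimize over $u$.
\end{proof}

\begin{proof}[Proof of the energy convergence \eqref{eq:cv-energy}]
Along a subsequence realizing $\liminf E_N/N$, choose normalized $\Psi_N$ with $\langle\Psi_N,H_N\Psi_N\rangle\le E_N+1$. By Lemma~\ref{lem:upper} these satisfy \eqref{eq:K} for large $N$. By Step~1 of Section~\ref{sec:strategy}, Theorem~\ref{thm:lsc} applies to a further subsequence, and so
$$
\liminf_{N\to\infty}\frac{E_N}{N}\ge\int_S\EGP(u)\,d\mu(u)\ge\eGP.
$$
Together with Lemma~\ref{lem:upper}, this is \eqref{eq:cv-energy}.
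\end{proof}

\subsection{Convergence of the density matrices}

\begin{proof}[Proof of \eqref{eq:cv-state} and \eqref{eq:BEC}]
Suppose that $N^{-1}\langle\Psi_N,H_N\Psi_N\rangle\to\eGP$. By Step~1 of Section~\ref{sec:strategy}, \eqref{eq:cv-state} holds along a subsequence for some Borel probability measure $\mu$ on $S$. Theorem~\ref{thm:lsc} gives
$$
\int_S\big(\EGP(u)-\eGP\big)\,d\mu(u)\le0.
$$
The integrand is non-negative, so $\mu$-almost every $u$ is a minimizer. The functional $\EGP$ is lower semicontinuous on $L^2(\R^3)$, by closedness of the form of $h$ and Fatou's lemma. The set of minimizers is therefore closed, and it contains the support of $\mu$.

If the minimizer $u_0$ is unique up to a phase, the integral in \eqref{eq:cv-state} equals $|u_0^{\otimes k}\rangle\langle u_0^{\otimes k}|$. By the argument just given, every subsequence of $\gamma^{(k)}_{\Psi_N}$ has a further subsequence with this limit. This proves \eqref{eq:BEC} and completes the proof of Theorem~\ref{thm:main}.
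\end{proof}

\end{document}
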